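\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tc}{\mathcal{T}^{\mathrm{circ}}}
\newcommand{\Tp}{\mathcal{T}^{\mathrm{pore}}}
\newcommand{\Ts}{\mathcal{T}^{\mathrm{site}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Trapping and the fractal dimension of 2D invasion percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
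In invasion percolation with trapping, the invading fluid may not enter a region that it has cut off from infinity. Simulations going back to 1983 indicate that in two dimensions this restriction lowers the fractal dimension of the invaded set. We prove that it does, for bond and site invasion on the square lattice and for site invasion on the triangular lattice. In the last case the dimension is strictly smaller than $91/48$. Next we show that the effect depends on the microscopic definition of trapping: two natural rules for bond invasion on the square lattice give mean volumes which differ by a power of the radius. Last, we observe that for site invasion in three or more dimensions trapping changes the volume by at most a power of the logarithm.
\end{abstract}

\section{Introduction}

\subsection{The model}\label{secModel}

Invasion percolation describes the slow displacement of one fluid, the defender, by another in a porous medium \cite{CKLW,WW}. Give the edges of $\Z^2$ independent weights $\tau_e$, uniform on $[0,1]$. Let $G_0$ consist of the origin, and obtain $G_{i+1}$ from $G_i$ by adding, with its endpoints, the lightest edge $e_{i+1}$ which is not in $G_i$ but has an endpoint there. We write $\cS$ for the set of vertices that are eventually invaded. In \emph{site invasion} the weights are on the vertices, and one adds the lightest uninvaded neighbour of the invaded set.

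If the defender is incompressible, it can be displaced only as long as it has a way out. To model this, we attach to the invaded graph $G$ a region $\Omega(G)$ from which the defender can escape, and a set of \emph{admissible} moves. There are three natural choices.
\begin{itemize}
\item[-] \emph{Pore rule.} $\Omega(G)$ is the infinite component left when the vertices of $G$ are deleted from $\Z^2$. An edge is admissible if exactly one of its endpoints is in $\Omega(G)$. This is the usual rule for bond invasion.
\item[-] \emph{Circuit rule.} $\Omega(G)$ is the unbounded component of $\R^2\setminus G$. An edge is admissible if its interior lies in $\Omega(G)$ and at least one of its endpoints does not. Here only a complete circuit of invaded edges can trap the defender.
\item[-] \emph{Site rule}, for site invasion. $\Omega(G)$ is the infinite component of uninvaded sites. A site is admissible if it is in $\Omega(G)$ and has a neighbour outside $\Omega(G)$. On $\Z^2$ this is the model of Wilkinson and Willemsen \cite{WW}.
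\end{itemize}
\emph{Invasion percolation with trapping} starts from the origin and always makes the lightest admissible move. We denote the sets of vertices that it invades by $\Tp$, $\Tc$ and $\Ts$. With the same weights, $\Tp\subset\Tc\subset\cS$ (see Lemma~\ref{lemCoupling}). On the triangular lattice the site rule, like the circuit rule, needs a complete invaded circuit to form a trap. On the square lattice it resembles the pore rule, since a diagonal contact between invaded sites already blocks the defender.

Without trapping, the volume of the planar invasion is well understood. Following the first rigorous work of Chayes, Chayes and Newman \cite{CCN}, Zhang \cite{Zhang} and J\'arai \cite{Jarai} showed that $\cS$ grows like a large critical cluster. On the triangular lattice the corresponding dimension is $91/48\approx1.896$ \cite{LSW}.

With trapping, Wilkinson and Willemsen \cite{WW} measured a dimension close to $1.82$ on the square lattice. Similar values were found in experiments \cite{LZ} and in larger simulations \cite{SKPS}, and the model is generally believed to lie outside the universality class of percolation. Knackstedt, Sahimi and Sheppard \cite{KSS} later reported that the measured dimension depends on the lattice, and moves to the percolation value as the coordination number grows. This leaves two questions. Does trapping change the exponent, or is the observed difference a finite-size effect? Can the exponent depend on microscopic details? We know of no rigorous result on either question, and of no upper bound for the trapped cluster other than its inclusion in $\cS$.

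We show in Theorem~\ref{thmRelevant} that trapping changes the exponent, even on the triangular lattice. In Theorem~\ref{thmRules} we show that the exponent does depend on the trapping rule.

Our starting point is the work of Damron and Sapozhnikov \cite{DS} on outlets. They showed that each annulus around the origin has a uniformly positive chance to hold up the invasion, by means of a dual circuit which opens at a level in the critical window of that annulus. We place such obstacles around the \emph{target} vertex, at levels below $p_c$. They then leave the connection to the target intact, but make the invasion surround the target before reaching it. For Theorem~\ref{thmRules} we use two more tools from \cite{DS}: circuits with defects obtained from Menger's theorem, and the count of four-arm edges with weight in the critical window, which rests on \cite{DSV}.

\subsection{Notation}\label{secNotation}

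We use the supremum norm $|\cdot|$, the boxes $B(x,n)=\{y:|y-x|\le n\}$ and the annuli $Ann(x;m,n)=\{y:m\le|y-x|\le n\}$, and drop $x$ when it is the origin. The triangular lattice is drawn as $\Z^2$ with one diagonal in each face.

An edge, and its dual edge, is \emph{$q$-open} if its weight is at most $q$, and \emph{$q$-closed} otherwise. Open paths are in the lattice and closed paths are in the dual lattice. For site models, read ``site'' for ``edge'' and ``matching lattice'' for ``dual lattice''. Circuits are self-avoiding. The \emph{level} of a circuit is its largest weight. We work on the almost sure event that the weights are distinct and all $p_c$-open clusters are finite.

A \emph{$q$-open almost-circuit} is a Jordan curve made of a $q$-open lattice path and one straight segment joining two corners of a face. The segment may be a side or a diagonal, and no condition is put on it.

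We need the probabilities of four ways to cross $Ann(m,n)$ at $p_c$:
\begin{itemize}
\item[-] $\pi_1(m,n)$, by an open path;
\item[-] $\pi_2(m,n)$, by an open path and a closed path;
\item[-] $\pi_2'(m,n)$, by two vertex-disjoint open paths;
\item[-] $\pi_4(m,n)$, by four paths which are alternately open and closed.
\end{itemize}
Crossing events are taken to hold when $m\ge n$, and we abbreviate $\pi_1(2,n)$ to $\pi_1(n)$, and so on. The symbols $c$ and $C$ denote positive finite constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\subsection{Main results}

\subsubsection{Trapping lowers the dimension}

\begin{theorem}\label{thmRelevant}
Let $\cT$ be $\Tp$ or $\Tc$ on $\Z^2$, or $\Ts$ on $\Z^2$ or on the triangular lattice. There exist $\delta>0$ and $C$ such that, for all $x\ne0$,
\begin{equation}\label{eqRelevant}
\PP(x\in\cT)\le C|x|^{-\delta}\pi_1(|x|).
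\end{equation}
\end{theorem}

\begin{corollary}\label{corVolume}
In each of these models there exists $\delta>0$ such that
\[
\E|\cT\cap B(n)|\le Cn^{2-\delta}\pi_1(n)
\]
and, almost surely, $|\cT\cap B(n)|\le n^{-\delta}|\cS\cap B(n)|$ for all large $n$.
\end{corollary}

When a trap requires a complete circuit, there is a simple bound in the other direction.

\begin{proposition}\label{propLower}
Let $\cT$ be $\Tc$ on $\Z^2$, or $\Ts$ on the triangular lattice. Then $\PP(x\in\cT)\ge c\,\pi_2(|x|)$ for all $x\neq0$.
\end{proposition}

\begin{remark}
On the triangular lattice $\pi_1(n)=n^{-5/48+o(1)}$ and $\pi_2(n)=n^{-1/4+o(1)}$ \cite{LSW,SW}. Hence, for some $\delta>0$ and all large $n$,
\[
n^{7/4-o(1)}\le\E|\Ts\cap B(n)|\le n^{91/48-\delta}.
\]
\end{remark}

\subsubsection{Dependence on the trapping rule}

\begin{theorem}\label{thmRules}
For bond invasion on $\Z^2$ there exist $\delta>0$ and $C$ such that, for all $x\ne0$ and $n\ge1$,
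\begin{align}
\PP(x\in\Tp)&\le C|x|^{-\delta}\,\PP(x\in\Tc),\label{eqRules}\\
\E|\Tp\cap B(n)|&\le Cn^{-\delta}\,\E|\Tc\cap B(n)|.\label{eqRulesVolume}
\end{align}
\end{theorem}

\begin{remark}
For a random set $\mathcal A$ put $D(\mathcal A)=\limsup_n\log\E|\mathcal A\cap B(n)|/\log n$. Since $\E|\cS\cap B(n)|\asymp n^2\pi_1(n)$ \cite{Jarai}, our results give
\[
D(\Tp)<D(\Tc)<D(\cS),
\]
and the same holds with $\liminf$. We do not prove that the limits exist, and we do not compute them. Also, Theorem~\ref{thmRules} compares two rules on one lattice, not one rule on two lattices. It suggests that the lattice dependence seen in \cite{KSS} comes from whether a near contact blocks the defender. A static phenomenon of the same kind is the difference between the hull and the accessible perimeter of a critical cluster \cite{GA}.
\end{remark}

\subsubsection{Higher dimensions}

Simulations show little effect of trapping in three dimensions \cite{WW}. The usual explanation, that the defender percolates, is easily made into a proof. We include it for comparison.

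\begin{proposition}\label{propHigh}
For site invasion on $\Z^d$ with $d\ge3$, almost surely, for all large $n$,
\[
|\cS\cap B(n)|\le C(\log n)^d\,|\Ts\cap B(n)|.
\]
\end{proposition}

\subsection{Structure of the paper}

Section~\ref{secPrelim} lists the known estimates that we use and proves a few lemmas. Theorem~\ref{thmRelevant} and Corollary~\ref{corVolume} are proved in Section~\ref{secRelevant}, the two propositions in Section~\ref{secProps}, and Theorem~\ref{thmRules} in Section~\ref{secRules}.

\section{Critical window and preliminary results}\label{secPrelim}

\subsection{Critical window}

Fix a non-increasing sequence $s_n\in(0,1/4)$ with
\[
s_n\asymp\frac1{n^2\pi_4(n)}.
\]
By Kesten's scaling relation \cite{K87}, such a sequence exists, and the correlation lengths at $p_c\pm s_n$ and $p_c\pm s_n/2$ are of order $n$. The first four facts below hold on all our planar lattices; see \cite{K87,Nolin}.

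\begin{enumerate}
\item (RSW.) For each $k$ there is $c(k)>0$ such that, if $n\ge2$ and $|p-p_c|\le s_n$, a rectangle with sides in $[n,kn]$ has a $p$-open crossing in a given direction with probability at least $c(k)$. The same is true of $p$-closed crossings.

\item For $R\ge n$ and $k\ge1$,
\begin{equation}\label{eqDecay}
\PP\big(B(kR)\text{ contains a $(p_c-s_n/2)$-open path of diameter}\ge R\big)\le Ck^2e^{-cR/n}.
\end{equation}
The same bound holds for $(p_c+s_n/2)$-closed paths.

\item (Quasi-multiplicativity.) If $\pi$ is one of $\pi_1,\pi_2,\pi_2',\pi_4$ and $2\le l\le m\le n$, then $\pi(l,n)\asymp\pi(l,m)\pi(m,n)$ and $\pi(m,n)\ge c(m/n)^C$. In particular $s_n\asymp s_{2n}$. Moreover,
\begin{equation}\label{eqApriori}
\pi_1(m,n)\ge\pi_2(m,n)\ge c\,m/n.
\end{equation}

\item (Stability.) If $|p-p_c|\le s_n$, then $Ann(m,n)$ has a $p$-open crossing with probability at most $C\pi_1(m,n)$.
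\end{enumerate}
The remaining facts are needed only for bond percolation on $\Z^2$.
\begin{enumerate}\setcounter{enumi}{4}
\item (\cite[Proposition~1.3]{GPS} and self-duality.) If $|p-p_c|\le s_n$, then $Ann(m,n)$ has two vertex-disjoint $p$-closed crossings with probability at most $C\pi_2'(m,n)$.

\item (\cite[Lemma~6.3]{DSV}, \cite[Proposition~1.3]{GPS}.) The probability that an edge has four disjoint arms to distance $n$, alternately $p_c$-open and $(p_c-s_n)$-closed, is at most $C\pi_4(n)$.

\item Say that an annulus has \emph{six arms} if it has four vertex-disjoint $p_c$-open crossings which are not all in one $p_c$-open cluster of the annulus. (Two closed crossings are then also present.) The five-arm estimate \cite{KSZ,Nolin} and Reimer's inequality \cite{Reimer} give
\begin{equation}\label{eqSix}
\PP(Ann(m,n)\text{ has six arms})\le C(m/n)^{2+c}.
\end{equation}

\item (Beffara and Nolin \cite{BN} for the triangular lattice; Radhakrishnan and Tassion \cite{RT} for $\Z^2$.) There is $c_*>0$ such that
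\begin{equation}\label{eqMono}
\pi_2'(n)\le Cn^{-c_*}\pi_2(n).
\end{equation}
\end{enumerate}

\subsection{The order of invasion}

For $x\in\cS\setminus\{0\}$, let $G^x$ be the last of the graphs $G_i$ which does not contain $x$. The first lemma recovers the trapped cluster from the invasion without trapping. This is familiar from simulation algorithms; see, e.g., \cite{MP}.

\begin{lemma}\label{lemCoupling}
Under each rule, a vertex $x\ne0$ is invaded by the process with trapping if and only if $x\in\cS$ and $x\in\Omega(G^x)$.
\end{lemma}

\begin{proof}
The admissible moves are determined by $\Omega$, and so is their effect on $\Omega$. A move of the ordinary invasion which is not admissible does not meet $\Omega$ and leaves it unchanged. A move of the ordinary invasion which is admissible is the lightest admissible move. By induction, the process with trapping makes exactly the admissible moves of the ordinary invasion, in the same order, and the two processes have the same region $\Omega$ at corresponding times. There are infinitely many such moves, because $\cS$ is infinite and the complement of $\Omega$ is bounded. Finally, the vertices added by admissible moves are those which lie in $\Omega$ when they are reached.
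\end{proof}

Thus $x\in\Tc$ if and only if $x\in\cS$ and no circuit of $G^x$ surrounds $x$. We will often use the following consequence of the definition of the invasion:
\begin{equation}\label{eqFill}
\text{if $e_{i+1}$ is $q$-closed, then $G_i$ contains every $q$-open cluster that it meets.}
\end{equation}
For $q\le p_c$, bond invasion therefore alternates between filling a finite $q$-open cluster and taking the lightest available $q$-closed edge. Hence
\begin{equation}\label{eqCoarse}
\begin{array}{c}
\text{the numbers $\max(\tau_e,q)$ determine $\cS$, the sequence of invaded $q$-closed edges,}\\
\text{and the invaded graph just before each of these edges is taken.}
\end{array}
\end{equation}

\begin{lemma}\label{lemTrap}
Suppose that a $q$-closed dual circuit surrounds $x$ and lies in the interior of a curve $\Gamma$, and that the origin lies in the exterior of $\Gamma$.
\begin{enumerate}
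\item If $\Gamma$ is a $q$-open circuit, then $x\notin\Tc$ (in a site model, $x\notin\Ts$).
\item If $\Gamma$ is a $q$-open almost-circuit, then $x\notin\Tp$.
\end{enumerate}
\end{lemma}

\begin{proof}
To reach $x$, the invasion must cross the dual circuit, and it visits a vertex of $\Gamma$ before it first does so. By \eqref{eqFill}, $G^x$ contains the whole $q$-open part of $\Gamma$. In the first case this is $\Gamma$ itself. In the second case it includes all vertices of $\Gamma$, and every lattice path from $x$ to infinity visits one of them. Now apply Lemma~\ref{lemCoupling}.
\end{proof}

\begin{lemma}\label{lemOrder}
In bond invasion, let $x\in\cS\setminus\{0\}$, and let $\Gamma$ be a circuit around $x$ with heaviest edge $e$.
\begin{enumerate}
\item $\Gamma\subset G^x$ if and only if $e=e_{i+1}$ for some $i$ with $x\notin G_i$.
\item If the origin lies in the exterior of $\Gamma$, then $\Gamma\subset G^x$ if and only if no path of edges lighter than $e$ joins $x$ to $\Gamma$. This condition involves only the weights on and inside $\Gamma$.
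\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqFill}, when $e$ is taken the rest of $\Gamma$ has already been invaded. This proves the first statement. If a path of edges lighter than $e$ joins $x$ to $\Gamma$, then for the same reason $x$ is invaded before $e$. If there is no such path, the $\tau_e$-open cluster of $x$ lies strictly inside $\Gamma$. An invasion started outside $\Gamma$ enters this cluster through an edge heavier than $e$, after visiting $\Gamma$. By \eqref{eqFill} it contains $\Gamma$ at that time.
\end{proof}

\subsection{Important edges}

In this subsection we consider bond percolation. Let $B(e,v)$ be the box of radius $v$ around a fixed endpoint of $e$. We call $e$ \emph{$v$-important} if $\tau_e\in(p_c-s_v,p_c]$ and there is a set $\omega$ of $p_c$-open edges such that
\begin{itemize}
\item[-] $\omega$ contains all $(p_c-s_v)$-open edges and does not contain $e$;
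\item[-] inside $B(e,v)$, the set $\omega$ joins both endpoints of $e$ to the boundary, but not to each other.
\end{itemize}
The existence of $\omega$ is a condition on the edges other than $e$, and it implies the four-arm event of fact~6. Therefore
\begin{equation}\label{eqImportant}
\PP(e\text{ is $v$-important})\le Cs_v\pi_4(v)\le Cv^{-2}.
\end{equation}
The configurations at the two levels $p_c-s_v$ and $p_c$ determine which edges are $v$-important. Given these configurations, the weights of the $v$-important edges are independent and uniform on $(p_c-s_v,p_c]$.

The next lemma says that, from most configurations, an arbitrarily short descent through the critical window has a fair chance of producing a closed circuit. Four-arm edges were used to bound the number of outlets in \cite{DS}, and the number of defects on a path in \cite{DLW}; we use them in the same way. For $0<h<q\le p_c$ put
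\[
\varphi(w,u,q,h)=\PP\big(Ann(w;u,2u)\text{ contains a $(q-h)$-closed dual circuit around }w\ \big|\ \omega_q\big),
\]
where $\omega_q$ is the set of $q$-open edges.

\begin{lemma}\label{lemSprinkle}
For all $\eta,\xi>0$ there exists $\kappa>0$ such that, for all large $u$ and all $q,h$ with $\eta s_u\le h<q\le p_c$,
\[
\PP\big(\varphi(0,u,q,h)<\kappa\big)\le\xi.
\]
\end{lemma}

\begin{proof}
Let $v=\lfloor u/k\rfloor$ and $q_0=p_c-s_v$. By \eqref{eqDecay} we can fix $k\ge10$ so that, with probability at least $1-\xi/4$, there is a $q_0$-closed dual circuit $\Delta$ around the origin in $Ann(4u/3,5u/3)$.

We claim that every $p_c$-open crossing of $Ann(u,2u)$ then uses a $v$-important edge. Suppose not. Choose a minimal set $F$ of edges, with weights in $(q_0,p_c]$ and not $v$-important, such that $\omega_{q_0}\cup F$ contains a crossing. This crossing passes through $\Delta$ at an edge $e\in F$. By minimality, $\omega_{q_0}\cup F\setminus\{e\}$ does not join the endpoints of $e$, although it joins each of them to the boundary of $B(e,v)$. So $e$ is $v$-important, a contradiction.

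By duality, $Ann(u,2u)$ then contains a dual circuit around the origin whose edges are all $p_c$-closed or $v$-important. By \eqref{eqImportant}, the mean number of $v$-important edges in $B(2u)$ is at most $Ck^2$. Hence, for some $M=M(\xi)$, the event
\[
E=\left\{\begin{array}{c}Ann(u,2u)\text{ contains a $q_0$-closed dual circuit around the origin}\\ \text{with at most $M$ edges that are $q$-open}\end{array}\right\}
\]
has probability at least $1-\xi/2$. It follows that $\PP(E\mid\omega_q)\ge1/2$ with probability at least $1-\xi$.

If $q-h\le q_0$, the circuit in $E$ is already $(q-h)$-closed. Otherwise, condition on $\omega_q$ and $\omega_{q_0}$, which determine $E$, and choose such a circuit. Its $q$-open edges have independent weights, uniform on $(q_0,q]$. Each exceeds $q-h$ with probability at least $h/s_v\ge\eta s_u/s_v$, which is bounded below by a constant $a=a(\eta,k)\in(0,1)$. We may take $\kappa=a^M/2$.
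\end{proof}

\section{Proof of Theorem~\ref{thmRelevant} and Corollary~\ref{corVolume}}\label{secRelevant}

Since $\Tp\subset\Tc$, it suffices to consider $\Tc$ and $\Ts$. The argument uses only facts 1--4 and the first part of Lemma~\ref{lemTrap}, so it is the same for bonds and for sites.

We begin with the inward version of an outlet. Given integers $r\ge2k$, put $q=p_c-s_{\lfloor r/k\rfloor}$ and consider the events
\begin{itemize}
\item[-] $X_r$: there is a $p_c$-open crossing of $Ann(x;r,8r)$;
\item[-] $D_r$: there is a $q$-closed dual circuit around $x$ in $Ann(x;3r,4r)$;
\item[-] $O_r$: there is a $q$-open circuit around $x$ in $Ann(x;5r,6r)$.
\end{itemize}

\begin{lemma}\label{lemInlet}
One can fix $k$ and $c_1>0$ so that $\PP(X_r\cap D_r\cap O_r)\ge c_1$ for all large $r$.
\end{lemma}

\begin{proof}
By RSW, $\PP(X_r)\ge c_0>0$. By \eqref{eqDecay} we can fix $k$ so that $\PP(D_r^c)\le c_0/2$. The events $X_r$ and $O_r$ are decreasing in the weights, while $D_r$ and $O_r$ are independent. The FKG inequality gives
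\[
\PP(X_r\cap D_r\cap O_r)\ge\PP(X_r\cap O_r)-\PP(D_r^c\cap O_r)\ge\tfrac12c_0\,\PP(O_r).
\]
For this $k$, fact~1 bounds $\PP(O_r)$ away from zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRelevant}]
We may assume that $n=|x|$ is large. Let $m=\lfloor n/\log^2n\rfloor$ and $p=p_c+s_m$. Let $H$ be the event that $Ann(n/8,n/4)$ contains a $p$-open circuit around the origin which belongs to an infinite $p$-open cluster. If $H$ fails, a $p$-closed dual path crosses this annulus or a $p$-closed dual circuit surrounds $B(n/8)$. Summing \eqref{eqDecay} over dyadic scales, we get
\begin{equation}\label{eqH}
\PP(H^c)\le Ce^{-c\log^2n}.
\end{equation}
On $H$ the invasion enters an infinite $p$-open cluster before leaving $B(n/4)$, and takes only $p$-open edges afterwards. So $H\cap\{x\in\cS\}$ implies the event $A$ that a $p$-open path joins $x$ to the boundary of $B(x,m)$.

Let $\mathcal R$ be the set of powers of $10$ which are at most $m/8$ and are large enough for Lemma~\ref{lemInlet}. Let $U$ be the event that $D_r\cap O_r$ fails for every $r\in\mathcal R$. By Lemma~\ref{lemTrap},
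\begin{equation}\label{eqAU}
\PP(x\in\cT)\le\PP(A\cap U)+\PP(H^c).
\end{equation}

To estimate $\PP(A\cap U)$ we condition on extremal circuits, as in \cite{K86}. Let $I$ be the set of $r\in\mathcal R$ such that both $Ann(x;r,2r)$ and $Ann(x;7r,8r)$ contain $p$-open circuits around $x$. For $r\in I$, take the innermost such circuit in the first annulus and the outermost one in the second. Let $W_r$ be the set of edges strictly between them. Condition on $I$, on these circuits, and on all weights outside $\bigcup_{r\in I}W_r$. The remaining weights are still independent and uniform.

Let $A_r$ be the event that a $p$-open path through $W_r$ joins the two circuits. Under the conditioning, $A$ is either empty or equal to $\bigcap_{r\in I}A_r$. The events $A_r$, $D_r$ and $O_r$ depend only on $W_r$, and $X_r\subset A_r$ for every choice of the two circuits. By Lemma~\ref{lemInlet},
\[
\PP\big(A_r\setminus(D_r\cap O_r)\big)\le\PP(A_r)-c_1\le(1-c_1)\PP(A_r).
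\]
We multiply these inequalities, remove the conditioning, and apply the FKG inequality:
\[
\PP(A\cap U)\le\E\big[\mathbf 1_A(1-c_1)^{|I|}\big]\le\PP(A)\,\E\big[(1-c_1)^{|I|}\big].
\]
The events $\{r\in I\}$ are independent, with probabilities bounded below by RSW. The last expectation is therefore at most $Cm^{-c}$. By fact~4, quasi-multiplicativity and \eqref{eqApriori},
\[
\PP(A)\le C\pi_1(m)\le C(\log n)^2\pi_1(n).
\]
Together with \eqref{eqH}, \eqref{eqAU} and $\pi_1(n)\ge c/n$, this proves \eqref{eqRelevant}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corVolume}]
Take $\delta<1$ in \eqref{eqRelevant}. Since $\pi_1(l)\le C(n/l)\pi_1(n)$ for $l\le n$, summation over $B(n)$ gives the bound on the mean. By Markov's inequality and the Borel--Cantelli lemma along powers of two, almost surely $|\cT\cap B(n)|\le n^{2-\delta/2}\pi_1(n)$ for all large $n$.

It remains to check that $|\cS\cap B(n)|\ge n^{2-o(1)}\pi_1(n)$ almost surely. For $r=8^i$, let $V_i$ be the number of vertices of $Ann(2r,3r)$ which are joined, by a $p_c$-open path in $Ann(r,6r)$, to a $p_c$-open circuit around the origin in that annulus. All these vertices are in $\cS$, by \eqref{eqFill}. RSW and FKG give $\E V_i\ge cr^2\pi_1(r)$, and the second moment bound of \cite{K86} gives $\E V_i^2\le C(r^2\pi_1(r))^2$. So the independent events $\{V_i\ge c'r^2\pi_1(r)\}$ have probabilities bounded below, for some $c'>0$. By the Borel--Cantelli lemma, for all large $l$ one of them occurs with $l-\sqrt l\le i\le l$. This gives the required bound, and the corollary follows after decreasing $\delta$.
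\end{proof}

\section{Proof of Propositions~\ref{propLower} and \ref{propHigh}}\label{secProps}

\begin{proof}[Proof of Proposition~\ref{propLower}]
Each vertex is in $\cT$ with positive probability, so assume that $n=|x|$ is large. Consider the event that
\begin{itemize}
\item[-] a $p_c$-open path joins $x$ to a $p_c$-open circuit $\Gamma$ around the origin in $Ann(n/8,n/4)$;
\item[-] a $p_c$-closed dual path $P$ joins a face at $x$ (in the site model, a neighbour of $x$) to a $p_c$-closed dual circuit $\Delta$ around the origin in $Ann(2n,4n)$.
\end{itemize}
This event has probability at least $c\,\pi_2(n)$. Indeed, by arm separation \cite{K87,Nolin} we may prescribe where the two arms from $x$ land on the boundary of $B(x,n/4)$. We then extend them along disjoint corridors and add the two circuits, using RSW and the generalized FKG inequality \cite[Lemma~3]{K87}.

On this event $x\in\cS$. The invasion stays inside $\Gamma$ until it meets $\Gamma$, and by \eqref{eqFill} it then takes only $p_c$-open edges until it reaches $x$. Both $P$ and $\Delta$ lie outside $\Gamma$, so $G^x$ crosses neither of them. Hence $G^x$ lies inside $\Delta$, and $x\in\Omega(G^x)$. Lemma~\ref{lemCoupling} completes the proof.
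\end{proof}

\begin{proof}[Proof of Proposition~\ref{propHigh}]
For site percolation on $\Z^d$ with $d\ge3$ we have $p_c<1/2$ \cite{CR}. So both the $\frac12$-open and the $\frac12$-closed sites percolate, along nearest-neighbour paths, in thick enough slabs \cite{GM}. The first property implies that the invasion eventually enters an infinite $\frac12$-open cluster, by the argument of \cite{CCN}. Thus $\cS$ contains only finitely many $\frac12$-closed sites.

Let $\mathcal D$ be the union of the infinite nearest-neighbour clusters of $\frac12$-closed sites. Apart from a finite set $\mathcal D_0$, every site of $\mathcal D$ lies in an infinite component of $\Z^d\setminus\cS$. By considering disjoint slabs, we see that a cube of side $R$ misses $\mathcal D$ with probability at most $Ce^{-cR}$. Take $R=\lceil C'\log n\rceil$ with $C'$ large. Then almost surely, for all large $n$, every cube of side $R$ in $B(n)$ meets $\mathcal D$.

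Cover $B(n)$ by such cubes, with each site covered at most $2^d$ times. If a cube meets $\cS$ but not $\mathcal D_0$, follow a path in the cube from a site of $\mathcal D$ until it first hits $\cS$. The site so reached is adjacent to an infinite component of $\Z^d\setminus\cS$, and so belongs to $\Ts$ by Lemma~\ref{lemCoupling}. Therefore $|\cS\cap B(n)|\le CR^d(|\Ts\cap B(n)|+|\mathcal D_0|)$. As $\Ts$ is infinite, the result follows.
\end{proof}

\section{Proof of Theorem~\ref{thmRules}}\label{secRules}

Inequality \eqref{eqRulesVolume}, with a smaller $\delta$, follows from \eqref{eqRules}. Indeed, the vertices of $B(n^{1/4})$ contribute at most $Cn^{1/2}$, while $|\Tc\cap B(n)|\ge n$. Since $\Tp\subset\Tc$, it is enough to prove \eqref{eqRules} for large $n=|x|$.

The event $\{x\in\Tc\}$ is not monotone, and we cannot condition on it as we did on the arm event in Section~\ref{secRelevant}. Instead we find, on many scales, a set of weights that can be resampled without affecting this event. On most of these scales the resampling has a fixed chance of creating a trap for the pore rule.

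Write $\Lambda(r)=B(x,r)$ and $A(r,R)=Ann(x;r,R)$. A \emph{loop} is a circuit with $x$ in its interior; dual loops and almost-loops are defined in the same way. Let $K\ge32$ be a power of two, and put
\[
r_j=K^j,\qquad\sigma_j=s_{r_{j+1}}.
\]
Let $N$ be the largest integer with $r_N\le n/2$. The \emph{scales} are the integers $j$ with $1\le j<N$. The constant $K$ is fixed in Step~1. Further constants $L\ge2$, $\varepsilon,\varepsilon',\eta\in(0,1/100)$ and $\kappa_0\in(0,1)$ are fixed in Step~6. We put
\[
u_j=\lfloor\varepsilon r_j\rfloor,\qquad v_j=\lfloor\varepsilon'r_j\rfloor,\qquad h_j=\eta\sigma_j.
\]
From Step~2 on we use only the scales with $j_0\le j\le N-L$, where $j_0$ is a large constant chosen last.

\bigskip
\textit{Step 1: Circuits with a defect.} A \emph{barrier} is a Jordan curve around $x$ which meets the union of the $p_c$-open edges in at most one point. Menger's theorem and planar duality give two alternatives for an annulus centred at $x$.
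\begin{itemize}
\item[-] It has two vertex-disjoint $p_c$-open crossings, or it contains a barrier.
\item[-] It has two vertex-disjoint $q$-closed crossings, or it contains a $q$-open almost-loop.
\end{itemize}
The exceptional point of the barrier is a cut vertex for the open crossings. The straight segment of the almost-loop lies in a face which is a cut vertex for the closed crossings.

Let $\rho_j$ be the least $\rho\in\{2r_j,4r_j,\dots\}$ such that $A(r_j,\rho)$ contains a barrier. Call $j$ \emph{split} if $\rho_j\le r_{j+1}/8$ and $A(2\rho_j,r_{j+1}/2)$ contains a $(p_c-\sigma_j)$-open almost-loop. These events are independent for different $j$.

Suppose that $j$ is not split, and let $\rho=\min(\rho_j,r_{j+1}/4)$. Then $A(r_j,\rho/2)$ has two vertex-disjoint $p_c$-open crossings, and $A(2\rho,r_{j+1}/2)$ has two vertex-disjoint $(p_c-\sigma_j)$-closed crossings. We sum over $\rho$ and use facts 3 and 5 to obtain
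\[
\PP(j\text{ is not split})\le C(\log K)\,\pi_2'(r_j,r_{j+1}),
\]
with $C$ independent of $K$.

Choose $C_*\ge c_*$ such that $\pi_2'(r,Kr)\ge K^{-C_*}$ for all $r,K\ge2$, and let $\theta=c_*/(3C_*)$. Summing over the possible sets of split scales, we get
\[
\PP(\text{fewer than $\theta N$ scales are split})\le(C\log K)^NK^{C_*\theta N}\prod_{j=1}^{N-1}\pi_2'(r_j,r_{j+1}).
\]
By quasi-multiplicativity and \eqref{eqMono}, the product is at most $C(K)\,C^NK^{-c_*N}\pi_2(n)$. We fix $K$ so large that the resulting factor $(C\log K)^N$ is at most $K^{c_*N/3}$. From now on constants may depend on $K$, and we have
\begin{equation}\label{eqSplit}
\PP(\text{fewer than $\theta N$ scales are split})\le Cn^{-c_*/3}\pi_2(n).
\end{equation}

\bigskip
\textit{Step 2: Tubes.} Everything in this step is a function of $\omega_{p_c}$, with choices made by a fixed rule. If $\rho_j\le r_{j+1}/8$, choose a barrier $\Delta_j$ in $A(r_j,\rho_j)$. A $p_c$-open loop meets $\Delta_j$ in at most one point, so it lies in the closed interior or in the closed exterior of $\Delta_j$. We call it \emph{$j$-inner} or \emph{$j$-outer} accordingly. Let $\cJ$ be the set of $j\in[j_0,N-L]$ such that $\rho_j\le r_{j+1}/8$ and every $j$-inner loop is at distance more than $20u_j$ from every $j$-outer loop.

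Let $j\in\cJ$ and write $u=u_j$. Let $X$ be the union of $\Lambda(r_j/2)$ with all $j$-inner loops and their interiors. This is a connected subset of $\Lambda(\rho_j)$. It lies inside every $j$-outer loop, at distance more than $20u$ from it. Take the union of the closed squares of the grid $x+u\Z^2$ which are within distance $5u$ of $X$. Its boundary contains a grid circuit $\gamma_j$ around $X$, all of whose points are at distance between $5u$ and $6u$ from $X$.

The \emph{tube} $Z_j$ is the set of edges in the boxes $B(w,2u)$, where $w$ runs over the grid vertices of $\gamma_j$. These boxes are at distance between $3u$ and $8u$ from $X$. Consequently:
\begin{itemize}
\item[(T1)] $Z_j$ lies in the interior of $A(r_j/2,2\rho_j)$, and in particular different tubes are disjoint;
\item[(T2)] $Z_j$ lies in the exterior of every $j$-inner loop and in the interior of every $j$-outer loop, and in particular no $p_c$-open loop uses an edge of a tube.
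\end{itemize}

\bigskip
\textit{Step 3: Weights that the circuit rule does not see.} For $j\in\cJ$, let $m_j\le p_c$ be the infimum of the levels of the $j$-outer loops. (Such loops exist almost surely, by RSW.) Let $q_j$ be the largest element of
\[
Q_j=\{p_c-ih_j:i=0,1,2,\dots\}
\]
which is at most $m_j$. We discard the null event that some weight belongs to some $Q_j$.

We reveal the weights in three stages. First reveal $\omega_{p_c}$, which determines $\cJ$ and the tubes. Next reveal all weights outside the tubes; by (T2) they determine the $m_j$ and the $q_j$. Last, reveal $\max(\tau_e,q_j)$ for all $e\in Z_j$ and $j\in\cJ$. Let $\cG$ be the resulting $\sigma$-field. We call the $q_j$-open edges of $Z_j$ \emph{hidden}. Given $\cG$, the hidden weights are independent, and those in $Z_j$ are uniform on $[0,q_j]$.

\begin{lemma}\label{lemMeasurable}
Up to a null set, the event $\{x\in\Tc\}$ belongs to $\cG$.
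\end{lemma}

\begin{proof}
We show that resampling the hidden weights almost surely does not affect the event. Resampling preserves the revealed data, so we may treat one tube $Z_j$ at a time. The numbers $\max(\tau_e,q_j)$ are then unchanged for all edges of $\Z^2$. By \eqref{eqCoarse}, so is $\cS$. Assume that $x\in\cS$. We must check that, for each loop $\Gamma$, the event $\{\Gamma\subset G^x\}$ is unaffected.

If the level of $\Gamma$ exceeds $q_j$, its heaviest edge is unchanged. The claim then follows from \eqref{eqCoarse} and the first part of Lemma~\ref{lemOrder}.

If the level of $\Gamma$ is less than $q_j$, then $\Gamma$ is $p_c$-open. It is not $j$-outer, because $q_j\le m_j$. So it is $j$-inner, and both the origin and $Z_j$ lie in its exterior. The claim then follows from the second part of Lemma~\ref{lemOrder}.
\end{proof}

\bigskip
\textit{Step 4: Useful scales.} The circuit $\gamma_j$ has at most $M_0$ grid vertices, for a constant $M_0=M_0(K,\varepsilon)$. Put $\kappa=\kappa_0^{M_0}$. Let $\mathcal C_j$ be the event that the dual edges of $Z_j$ contain a $(q_j-h_j)$-closed dual loop. Call $j\in\cJ$ \emph{useful} if
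\begin{itemize}
\item[(U1)] there is a $(q_j-h_j)$-open almost-loop in $\Lambda(n/2)$ which surrounds $Z_j$ and uses no edge of any tube;
\item[(U2)] $\PP(\mathcal C_j\mid\cG)\ge\kappa$.
\end{itemize}
The set of useful scales is $\cG$-measurable, and the events $\mathcal C_j$ are independent given $\cG$. If $\mathcal C_j$ occurs for a useful $j$, then $x\notin\Tp$ by the second part of Lemma~\ref{lemTrap}. Since $\Tp\subset\Tc$, Lemma~\ref{lemMeasurable} gives
\begin{equation}\label{eqMain}
\PP(x\in\Tp)\le(1-\kappa)^{\theta N/4}\,\PP(x\in\Tc)+\PP(\text{fewer than $\theta N/4$ scales are useful}).
\end{equation}

\bigskip
\textit{Step 5: When a split scale is useful.} Write $u=u_j$ and $v=v_j$. Let $F_j$ be the event that some $(p_c-\sigma_j/2)$-open loop leaves $\Lambda(r_{j+L})$. Let $E_j$ be the union of the following four events.
\begin{itemize}
\item[(E1)] For some $w\in(x+u\Z^2)\cap A(3r_j/4,r_{j+1})$ and some power of two $l\in[21u,r_j/2]$, both $Ann(w;21u,l/2)$ and $Ann(w;4l,r_j/2)$ have six arms.
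\item[(E2)] $A(r_j/2,r_{j+L})$ contains a $(p_c-s_v)$-open path of diameter at least $r_j$.
\item[(E3)] Two distinct $v$-important edges in $A(r_j/2,r_{j+L})$ have weights which differ by at most $2h_j$.
\item[(E4)] $\varphi(w,u,q,h_j)<\kappa_0$ for some $w\in(x+u\Z^2)\cap A(r_j/2,r_{j+1})$ and some $q\in Q_j$ with $q\ge p_c-s_v$.
\end{itemize}

\begin{lemma}\label{lemUseful}
If $j\in[j_0,N-L]$ is split and neither $E_j$ nor $F_j$ occurs, then $j$ is useful.
\end{lemma}

\begin{proof}
We first show that $j\in\cJ$. Suppose that a $j$-inner and a $j$-outer loop come within distance $20u$ of each other. The barrier passes between them, so both loops meet $B(w,21u)$ for some $w$ as in (E1). Both leave $B(w,r_j/2)$, since they surround $x$. Consider an annulus around $w$, with radii between $21u$ and $r_j/2$, which avoids the exceptional point of the barrier. Each loop provides two disjoint open crossings of it, and the barrier prevents any open connection between the two pairs in this annulus. So the annulus has six arms. Choosing $l$ according to the distance from $w$ to the exceptional point, we see that (E1) occurs, a contradiction.

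Next we prove (U1), together with the inequality
\begin{equation}\label{eqWindow}
q_j-h_j\ge p_c-s_v.
\end{equation}
Note that $q_j-h_j\ge m_j-2h_j$. There are two cases.

Suppose that $m_j\ge p_c-\sigma_j/2$. Then $q_j-h_j\ge p_c-\sigma_j\ge p_c-s_v$. The almost-loop in the definition of a split scale is therefore $(q_j-h_j)$-open. It lies in $A(2\rho_j,r_{j+1}/2)$, so by (T1) it surrounds $Z_j$ and avoids all tubes.

Suppose now that $m_j<p_c-\sigma_j/2$. Since $F_j$ fails, the $j$-outer loops of level below $p_c-\sigma_j/2$ lie in $A(r_j,r_{j+L})$, and there are finitely many of them. Among those of level $m_j$, choose a loop $\Gamma$ whose second largest weight is minimal. Let $e$ and $f$ be its heaviest and second heaviest edges. The path $\Gamma\setminus\{e\}$ is $\tau_f$-open and has diameter at least $r_j$. As (E2) fails,
\[
p_c-s_v<\tau_f<\tau_e=m_j\le p_c.
\]

We claim that $e$ and $f$ are $v$-important. For $g\in\{e,f\}$, let $\omega$ consist of the edges lighter than $g$, together with $e$ if $g=f$. This set contains $\Gamma\setminus\{g\}$, so it joins both endpoints of $g$ to the boundary of $B(g,v)$. Suppose that it also joins them to each other by a self-avoiding path $P$ in $B(g,v)$. The path $P$ is $p_c$-open and has both ends in the closed exterior of $\Delta_j$. It stays there, since otherwise it would meet $\Delta_j$ twice. Replace $g$ by $P$ in $\Gamma$. As $x\notin B(g,v)$, the resulting closed walk still winds once around $x$. It therefore contains a $j$-outer loop made of edges of $\omega$. Either this loop has level less than $m_j$, or it has level $m_j$ and second largest weight less than $\tau_f$. Both are impossible, and the claim follows.

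Since (E3) fails, $\tau_f<m_j-2h_j\le q_j-h_j$. This gives \eqref{eqWindow}, and shows that $\Gamma$ is a $(q_j-h_j)$-open almost-loop, with $e$ as its straight segment. It lies in $\Lambda(r_{j+L})\subset\Lambda(n/2)$. By (T2) it surrounds $Z_j$ and avoids all tubes. Thus (U1) holds in both cases.

It remains to prove (U2). Suppose that each annulus $Ann(w;u,2u)$, with $w$ a grid vertex of $\gamma_j$, contains a $(q_j-h_j)$-closed dual circuit around $w$. The circuits at neighbouring grid vertices intersect. Their union thus contains a closed curve homotopic to $\gamma_j$ in $\R^2\setminus\{x\}$, and $\mathcal C_j$ occurs. By the description of the hidden weights, the conditional probability given $\cG$ of the circuit at $w$ is $\varphi(w,u,q,h_j)$, evaluated at $q=q_j$. This is at least $\kappa_0$, by \eqref{eqWindow} and the failure of (E4). The FKG inequality for the hidden weights gives $\PP(\mathcal C_j\mid\cG)\ge\kappa_0^{M_0}=\kappa$.
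\end{proof}

\bigskip
\textit{Step 6: Choice of the constants.} We first choose $L$ so that
\begin{equation}\label{eqFcount}
\PP(F_j\text{ occurs for at least $\theta N/4$ scales})\le K^{-3N}.
\end{equation}
For $i\ge j+L$, let $F_{j,i}$ be the event that $A(r_i/2,r_{i+1})$ contains a $(p_c-\sigma_j/2)$-open path of diameter at least $r_i/4$. By looking at a loop near its farthest point from $x$, we see that $F_j\subset\bigcup_{i\ge j+L}F_{j,i}$. The events $F_{j,i}$ increase with $j$, and by \eqref{eqDecay},
\[
\PP(F_{j,i})\le C\exp(-cK^{i-j-1}).
\]
For $i>L$, let $Y_i$ be the number of scales $j\le i-L$ for which $F_{j,i}$ occurs. If $Y_i\ge k$, then $F_{j,i}$ occurs for $j=\min(N,i-L)-k+1$. Hence
\[
\PP(Y_i\ge k)\le C\exp\big(-cK^{\max(L,\,i-N)+k-2}\big),\qquad k\ge1.
\]
Given $t>0$, we can therefore choose $L$ so large that $\sum_i(\E e^{2tY_i}-1)\le N$ for all $N\ge1$. The $Y_i$ with $i$ of a fixed parity are independent. By the Cauchy--Schwarz inequality, $\E\exp(t\sum_iY_i)\le e^N$. The probability in \eqref{eqFcount} is thus at most $\exp(N-t\theta N/4)$, and \eqref{eqFcount} follows by taking $t$ large.

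Now $K$ and $L$ are fixed. For a given $\xi>0$, we choose the other constants in turn so that each of (E1)--(E4) has probability at most $\xi/4$ for all large $j$.
\begin{itemize}
\item[-] By \eqref{eqSix}, the event (E1) has probability at most $C\varepsilon^{-2}\cdot\varepsilon^{2+c}\log(1/\varepsilon)$. This fixes $\varepsilon$.
\item[-] By \eqref{eqDecay}, the event (E2) has probability at most $CK^{2L}e^{-c/\varepsilon'}$. This fixes $\varepsilon'$.
\item[-] By \eqref{eqImportant}, the mean number of $v_j$-important edges in $\Lambda(r_{j+L})$ is at most a constant $C_1$. Their weights are conditionally independent and uniform on an interval of length $s_{v_j}\ge\sigma_j$. So (E3) has probability at most $C_1/M+4\eta M^2$ for every $M$. We take $M$ large and then $\eta$ small.
\item[-] The number of pairs $(w,q)$ in (E4) is now bounded, because $s_{v_j}\le C\sigma_j$. Also $h_j/s_{u_j}$ is bounded below. Lemma~\ref{lemSprinkle} and a union bound then provide $\kappa_0$.
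\end{itemize}
Finally we choose $j_0$ so that all these estimates hold for $j\ge j_0$.

The event $E_j$ depends only on the weights in $A(r_j/4,2r_{j+L})$. Events whose indices agree modulo $L+2$ are therefore independent. Any set of at least $\theta N/4$ indices has at least $\theta N/(4L+8)$ members in one residue class. For small enough $\xi$, it follows that
\begin{equation}\label{eqEcount}
\PP(E_j\text{ occurs for at least $\theta N/4$ scales }j\ge j_0)\le2^N\xi^{\theta N/(4L+8)}\le K^{-3N}.
\end{equation}

\bigskip
\textit{Step 7: Conclusion.} For large $n$ we have $j_0+L\le\theta N/4$. Lemma~\ref{lemUseful} and the bounds \eqref{eqSplit}, \eqref{eqFcount} and \eqref{eqEcount} then give
\[
\PP(\text{fewer than $\theta N/4$ scales are useful})\le Cn^{-c_*/3}\pi_2(n)+Cn^{-3}.
\]
By \eqref{eqApriori} and Proposition~\ref{propLower}, the right side is at most $Cn^{-c}\,\PP(x\in\Tc)$. Since $N\asymp\log n$, we also have $(1-\kappa)^{\theta N/4}\le Cn^{-c}$. Substituting these two bounds into \eqref{eqMain} proves \eqref{eqRules}. \qed

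\end{document}
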